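# Conformal deformations of four-dimensional hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartan classified the conformally deformable Euclidean hypersurfaces of dimension $n\ge5$. We give the local classification in dimension four, for finite, continuous and infinitesimal deformations. Two classes must be added to the higher-dimensional lists. Both are parametrized by special orthogonal coordinate systems on $S^4$ and depend on twelve functions of one variable. A hypersurface of the first class has exactly one deformation and is infinitesimally rigid. A hypersurface of the second class has exactly one infinitesimal deformation and is rigid. We also prove that Cartan's rigidity theorem, which is locally false in dimension four, holds there for compact hypersurfaces.

## 1. Introduction

A hypersurface is a smooth immersion $f:M^n\to\mathbb R^{n+1}\subset S^{n+1}$. Two hypersurfaces are *congruent* if they differ by a Möbius transformation. We consider three kinds of deformation.

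- A *mate* of $f$ is a non-congruent immersion inducing the same conformal structure.
- A *conformal variation* is a smooth family $f_t$, with $f_0=f$, inducing a fixed conformal structure.
- A *bending* is a vector field $T$ along $f$ such that $f+tT$ preserves the conformal structure to first order. It is *trivial* if it is the restriction of a conformal Killing field.

### Previous results

Let $\mathbb S^{n+2}_1$ be the unit sphere of Lorentz space $\mathbb L^{n+3}$. A spacelike surface $s:L^2\to\mathbb S_1^{n+2}$ is a two-parameter family of hyperspheres. Its *envelope* is the hypersurface formed, at regular points, by the null lines of its normal bundle. Let $\alpha$ be the second fundamental form of $s$, and consider endomorphisms $D$ of $TL$ with

$$d^\nabla D=0,\qquad \alpha(DX,Y)=\alpha(X,DY).\tag{1}$$

For $n\ge5$, Cartan [1] proved that a hypersurface has no mate if all its principal curvatures have multiplicity at most $n-3$. He also classified the hypersurfaces that have mates; see [6, 7] for modern accounts. They are either conformally flat, or envelopes for which (1) has a solution $D\ne\pm I$ with $\det D=1$. These envelopes are conformally surface-like, conformally ruled, or belong to one of two further classes, having respectively a one-parameter family of mates and a single mate.

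Dajczer, Jimenez and Vlachos [5], building on [4], solved the infinitesimal problem for $n\ge5$. There the condition is $D\neq0$, $\operatorname{tr}D=0$. The resulting envelopes are surface-like, ruled, or come from special hyperbolic or special elliptic surfaces.

For $n=4$, Cartan [2] showed that there are pairs of mates with four distinct principal curvatures; see the introduction of [9]. According to [5], he treated only a special class, and "the full classification for this dimension remains an open problem". I know [2] only through these accounts. I claim no priority for the existence of such pairs, and parts of their local theory may be contained in [2].

### Results

From now on $n=4$. Call $f$ *simple* if it has four distinct principal curvatures at every point. Put

$$\epsilon=(1,1,-1,-1),\qquad (X,Y)=\sum_i\epsilon_iX_iY_i\quad\text{for }X,Y\in\mathbb R^4 .$$

**Definition.** Let $\kappa\in\{0,1\}$. A simple hypersurface is of *class $G_\kappa$* if near every point it has coordinates in which the two fundamental forms are $\sum v_i^2dx_i^2$ and $\sum v_iV_i\,dx_i^2$, with

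$$(v,v)=0,\qquad (v,V)=0,\qquad (V,V)=\kappa.\tag{2}$$

Write $Q^m_c$ for an open piece of the space form of curvature $c$. The product $Q^3_{-c}\times Q^2_c$ is conformally flat. The *surface-like* hypersurfaces are, up to congruence, the products $j\times\mathrm{id}$ in it, where $j$ is a surface in $Q^3_{-c}$.

**Theorem A (mates).** *Let $f,\tilde f:M^4\to\mathbb R^5$ induce the same conformal structure and be congruent on no open set. Near each point of an open dense set, one of the following holds.*

*(a) Both are conformally flat, that is, have a principal curvature of multiplicity at least three.*

*(b) $f$ is the envelope of a surface in $\mathbb S^6_1$, and $\tilde f$ is determined by a solution $D\ne\pm I$ of (1) with $\det D=1$.*

*(c) $M$ is conformal to $Q^2_k\times Q^2_c$ with $k+c\ne0$, and up to congruence $f=j\times\mathrm{id}$ and $\tilde f=\mathrm{id}\times\tilde\jmath$. Here $j:Q^2_k\to Q^3_{-c}$ and $\tilde\jmath:Q^2_c\to Q^3_{-k}$ are isometric immersions without umbilics.*

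*(d) $f$ is of class $G_1$.*

*Conversely, all data as in (b) or (c) locally give a pair of mates, and every hypersurface as in (a) or (d) locally has a mate.*

**Theorem B (bendings).** *Let $f:M^4\to\mathbb R^5$ have a bending that is trivial on no open set. Near each point of an open dense set, one of the following holds.*

*(a) $f$ is conformally flat.*

*(b) $f$ is an envelope, and the bending is determined by a solution $D\neq0$ of (1) with $\operatorname{tr}D=0$. If $f$ has two double principal curvatures, the bending may be a sum of two such bendings, one for each family of curvature spheres.*

*(c) $f$ is of class $G_0$.*

*Conversely, all these hypersurfaces locally have nontrivial bendings.*

System (1) does not change when a surface in $\mathbb S^6_1$ is regarded as a surface in $\mathbb S^7_1$. So its solutions are those already described in [1, 5, 6]. The hypersurfaces in Theorem A(c) are surface-like, and only their deformations are special to dimension four. Thus the classes to be added to the known lists are exactly $G_1$ and $G_0$.

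**Theorem C (uniqueness).** *A connected simple hypersurface has at most one mate up to congruence. Its bendings modulo trivial ones form a space of dimension at most one. It never has both a mate and a nontrivial bending. All its conformal variations consist of congruent immersions.*

In particular, Cartan's list of hypersurfaces with nontrivial conformal variations remains valid for $n=4$.

**Theorem D (global rigidity).** *A compact connected simple hypersurface of $\mathbb R^5$, without boundary, has no mate and no nontrivial bending.*

For $n=4$, being simple is exactly Cartan's hypothesis that all multiplicities are at most $n-3$. Theorem D fails if multiplicity two is allowed (Section 5).

To construct the two classes we use the linear system

$$\partial_iX_j=\beta_{ij}X_i\quad(i\ne j),\qquad \partial_iX_i=-\epsilon_i\sum_{j\ne i}\epsilon_j\beta_{ij}X_j .\tag{3}$$

The product $(X,Y)$ of any two solutions is constant.

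**Theorem E (parametrization).**

*(i) Let $N:U\to S^4$ be an orthogonal coordinate system on a simply connected domain, with $|dN|^2=\sum V_i^2dx_i^2$ and*

$$V_1^2+V_2^2-V_3^2-V_4^2=\kappa .$$

*Then (3), with $\beta_{ij}=\partial_iV_j/V_i$, is completely integrable. For each solution $v$ with $(v,v)=(v,V)=0$, the formula*

$$f=-\int\sum_i \frac{v_i}{V_i}\,\partial_iN\,dx_i$$

*defines a hypersurface of class $G_\kappa$ wherever the ratios $v_i/V_i$ are nonzero and distinct. Locally and up to congruence, every hypersurface of class $G_\kappa$ arises in this way.*

*(ii) The analytic germs of each class depend on twelve arbitrary functions of one variable.*

*(iii) The class $G_0$ is invariant under Lie sphere transformations, at points where the transform is immersed.*

Section 6 also gives a pair of simple mates in elementary functions.

The orthogonal basis used in Section 3 comes from the method of flat bilinear forms of Cartan and Moore [10]. Condition (2) is an analogue of the Guichard condition for conformally flat hypersurfaces of $\mathbb R^4$, due to Hertrich-Jeromin [8] and refined by Canevari and Tojeiro [3].

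## 2. Structure equations

We write $(a\wedge b)u=\langle b,u\rangle a-\langle a,u\rangle b$. Different letters among $i,j,k,l$ denote different indices.

Fix a metric $g$ on $M$. A conformal immersion into $S^5$ lifts to an isometric immersion $F$ into the light cone of $\mathbb L^7$. Locally choose a unit normal $\xi\perp F$, and let $\zeta\perp\xi$ be the null normal with $\langle\zeta,F\rangle=1$. There are symmetric tensors $A,P$ and a one-form $\psi$ such that

$$\begin{gathered}\nabla dF(X,Y)=\langle AX,Y\rangle\xi-\langle PX,Y\rangle F-\langle X,Y\rangle\zeta,\\ d\xi=-dF\circ A+\psi F,\qquad d\zeta=dF\circ P-\psi\,\xi .\end{gathered}\tag{4}$$

The integrability conditions are

$$R(X,Y)=AX\wedge AY+PX\wedge Y+X\wedge PY,\tag{5}$$

$$d^\nabla A=-\psi\wedge I,\qquad d^\nabla P=\psi\wedge A,\qquad d\psi(X,Y)=\langle AX,PY\rangle-\langle PX,AY\rangle .\tag{6}$$

We use the following standard facts (cf. [7]).

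- Every solution of (5) and (6) comes locally from an immersion $F$, unique up to $O(6,1)$.
- Replacing $\xi$ by $\xi+\nu F$ replaces $A$ by $A-\nu I$ and $\psi$ by $\psi+d\nu$. We call this a *shift*.
- Replacing $g$ by $\phi^2g$ replaces $A$ by $A/|\phi|$.
- If $g$ is induced by $f:M\to\mathbb R^5$, we may take $P=0$, $\psi=0$ and $A$ the Euclidean shape operator.

By (5) and (6), $g$ and $A$ determine $P$ and $\psi$. Hence two conformal immersions are locally congruent exactly when, locally, $\tilde A\equiv\pm A$ modulo multiples of $I$, with a fixed sign.

The same holds to first order (cf. [4]). A bending gives a solution $(\dot A,\dot P,\dot\psi)$ of the linearization of (5) and (6), with $g$ fixed. Conversely, the linearized equations say that the variation of the connection (4) is a closed $\mathfrak{so}(6,1)$-valued form. Locally this form is $d\Lambda$, and $\dot F=\Lambda F$ gives a bending. The bending is locally trivial exactly when $\dot A$ is a multiple of $I$.

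For a hypersurface without umbilics, the image under $F$ of any open set spans $\mathbb L^7$. So on a connected $M$, local congruences patch to a global one, and locally trivial bendings are trivial.

Let $e_i$ be an orthonormal eigenbasis of $A$, with eigenvalues $\lambda_i$. To each of the three pairings $ij|kl$ attach the number $\pi_{ij}=\lambda_i\lambda_j+\lambda_k\lambda_l$. Then

$$\pi_{ij}-\pi_{ik}=(\lambda_i-\lambda_l)(\lambda_j-\lambda_k).\tag{7}$$

**Lemma 1.** *Let $A$ and $\tilde A$ belong to two conformal immersions of $(M,g)$. At each point:*

*(i) if $A$ has an eigenvalue of multiplicity at least three, so does $\tilde A$;*

*(ii) if $A$ has four distinct eigenvalues, so does $\tilde A$, with the same eigenlines;*

*(iii) if $A$ has a two-dimensional eigenspace $\Delta$, then $\Delta$ or $\Delta^\perp$ is an eigenspace of $\tilde A$.*

*Proof.* By (5), the Weyl operator $W$ of $g$ acts on $\operatorname{span}(e_i\wedge e_j,e_k\wedge e_l)$ as the scalar $\frac12(\pi_{ij}-\bar\pi)$, where $\bar\pi$ is the mean of the three numbers $\pi_{ij}$. By (7), $W$ vanishes in case (i), has three distinct eigenvalues in case (ii), and has two in case (iii). So $\tilde A$ falls in the same case as $A$.

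A two-dimensional eigenspace of $W$ contains exactly two lines of decomposable bivectors. Thus in case (ii), $W$ determines the six planes $\operatorname{span}(e_i,e_j)$, and hence the eigenlines. In case (iii) it determines the unordered pair $\{\Delta,\Delta^\perp\}$. ∎

For a bending, the linearization of (5) gives

$$\lambda_k\dot A_{ij}+\dot P_{ij}=0,\qquad \lambda_i\dot A_{jj}+\lambda_j\dot A_{ii}+\dot P_{ii}+\dot P_{jj}=0 .\tag{8}$$

In particular, $(\lambda_k-\lambda_l)\dot A_{ij}=0$.

## 3. Simple hypersurfaces

Let $f$ be simple, with its Euclidean metric and data $(A,0,0)$. We treat two cases together.

**The finite case.** Let $(\tilde A,\tilde P,\tilde\psi)$ belong to another conformal immersion. By Lemma 1, $\tilde A$ is diagonal in the frame $e_i$. By (5), so is $\tilde P$. Then $d\tilde\psi=0$ by (6), and a local shift makes $\tilde\psi=0$. Thus $\tilde A$ and $\tilde P$ are diagonal Codazzi tensors. By (5), their eigenvalues $\mu_i$ and $p_i$ satisfy

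$$\lambda_i\lambda_j-\mu_i\mu_j-p_i-p_j=0 .$$

**The infinitesimal case.** Given a bending, $\dot A$ and $\dot P$ are diagonal by (8). Again $d\dot\psi=0$, and a first-order shift makes $\dot\psi=0$. Thus $\dot A$ and $\dot P$ are diagonal Codazzi tensors. Their eigenvalues, also called $\mu_i$ and $p_i$, satisfy

$$\lambda_i\mu_j+\mu_i\lambda_j+p_i+p_j=0 .$$

Conversely, two diagonal Codazzi tensors satisfying one of these relations locally define a deformation of the corresponding kind.

In both cases the relation says that the four vectors

$$\eta_i=(1,\lambda_i,\mu_i,p_i)$$

are pairwise orthogonal for a constant inner product of signature $(2,2)$. Its matrix is, respectively,

$$S=\begin{pmatrix}0&0&0&-1\\0&1&0&0\\0&0&-1&0\\-1&0&0&0\end{pmatrix}\quad\text{or}\quad S=\begin{pmatrix}0&0&0&1\\0&0&1&0\\0&1&0&0\\1&0&0&0\end{pmatrix}.$$

Note that $S^{-1}=S$. Put $\kappa=S_{22}$, so $\kappa=1$ in the finite case and $\kappa=0$ in the infinitesimal case.

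Let $q_i=(\lambda_i,\mu_i)\in\mathbb R^2$, and let $b$ be the Lorentzian form on $\mathbb R^2$ given by the middle block of $S$. The differences $\eta_i-\eta_j$ have first coordinate zero, so orthogonality gives

$$b(q_i-q_l,q_j-q_k)=0,\qquad \langle\eta_i,\eta_i\rangle=b(q_j-q_i,q_k-q_i).\tag{9}$$

Put $\gamma_{ij}=\langle\nabla_{e_j}e_i,e_j\rangle$. The Codazzi equations of the four tensors read

$$e_i(\eta_j)=\gamma_{ij}(\eta_i-\eta_j),\tag{10}$$

$$\langle\nabla_{e_i}e_j,e_k\rangle(\eta_j-\eta_k)=\langle\nabla_{e_j}e_i,e_k\rangle(\eta_i-\eta_k).\tag{11}$$

**Lemma 2.** *Let $M$ be connected. If some $\eta_i$ is null at some point, then the two immersions are congruent, or the bending is trivial.*

*Proof.* Suppose $\eta_1$ is null at a point. By (9), the three nonzero vectors $q_j-q_1$ are pairwise orthogonal in a Lorentzian plane. They therefore lie on one null line. Write $m_{jk}=\mu_j-\mu_k$. Since the $\lambda_i$ are distinct, at that point we have

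$$m_{jk}=c(\lambda_j-\lambda_k)\quad\text{for all }j,k,$$

with $c=\pm1$ in the finite case and $c=0$ in the infinitesimal case.

By (10), $e_i(m_{jk})=\gamma_{ij}m_{ij}-\gamma_{ik}m_{ik}$. The first equation in (9) expresses $m_{il}$ as a smooth function of $m_{jk}$ and the point of $M$; in the finite case, note that $m_{jk}\ne0$. Differentiating this expression gives $e_i(m_{il})$. So all first derivatives of $m$ are smooth functions of $m$ and the point.

The functions $c(\lambda_j-\lambda_k)$ solve the same system. By uniqueness for ordinary differential equations along curves, they agree with $m_{jk}$ on a neighbourhood. The set where some $\eta_i$ is null is therefore open and closed, and the deformation is trivial on it. ∎

For a mate or a nontrivial bending, the $\eta_i$ thus form an orthogonal basis everywhere. Put $h_i=1/\langle\eta_i,\eta_i\rangle$. By (9), $h_i$ does not depend on the shift. Two of the $h_i$ are positive and two are negative. Moreover $\sum h_i\,\eta_i\otimes\eta_i=S^{-1}=S$, and in particular

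$$\sum h_i=\sum h_i\lambda_i=\sum h_i\mu_i=0,\qquad\sum h_i\lambda_i^2=\kappa .\tag{12}$$

Taking the inner product of (10) with $\eta_j$ gives

$$e_i(h_j)=2\gamma_{ij}h_j.\tag{13}$$

**Lemma 3.** *Suppose $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$. Let $X$ satisfy the first half of (3), with $(X,X)$ constant and all $X_i$ nowhere zero. Then $X$ solves (3), and (3) is completely integrable. If $Y$ satisfies the first half of (3) and $(X,Y)$ is constant, then $Y$ also solves (3).*

*Proof.* Differentiating $(X,X)$, and then $(X,Y)$, gives the second half of (3) for $X$ and $Y$. Write (3) as $dX_j=\sum_i\varpi_{ji}X_i$, where

$$\varpi_{ji}=\beta_{ij}\,dx_i-\epsilon_i\epsilon_j\beta_{ji}\,dx_j .$$

This is an $\mathfrak{so}(2,2)$-connection, with curvature $\Omega_{ji}=d\varpi_{ji}-\sum_k\varpi_{jk}\wedge\varpi_{ki}$. The hypothesis on $\beta$ says that $\Omega_{ji}$ is a multiple of $dx_i\wedge dx_j$. Since $\sum_i\Omega_{ji}X_i=0$ and no $X_i$ vanishes, $\Omega=0$. ∎

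**Proposition 4.** *A simple hypersurface locally has a mate if and only if it is of class $G_1$. It locally has a nontrivial bending if and only if it is of class $G_0$.*

*Proof.* Suppose a nontrivial deformation is given. The $\eta_i$ are independent, so (11) gives $\langle\nabla_{e_i}e_j,e_k\rangle=0$. Hence each distribution $e_k^\perp$ is integrable, and there are principal coordinates with $g=\sum v_i^2dx_i^2$.

In these coordinates $\gamma_{ij}=e_i(\log|v_j|)$. By (13), $h_j/v_j^2$ depends only on $x_j$. After renumbering and reparametrizing the coordinates, we have $h_j=\epsilon_jv_j^2$. Since $V_j=\lambda_jv_j$, equation (12) gives (2).

Conversely, assume (2) and put $\beta_{ij}=\partial_iv_j/v_i$. The Gauss equation of $f$ gives $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$. A diagonal tensor with eigenvalues $X_i/v_i$ is Codazzi exactly when $\partial_iX_j=\beta_{ij}X_i$. By Lemma 3, system (3) is integrable and $v,V$ are solutions. They are independent because $f$ is simple.

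The solution space has signature $(2,2)$. By (2), we can complete $v,V$ to a basis $v,V,\tilde V,U$ with Gram matrix $S$. Let $\mathcal X$ be the matrix with these columns. Then $\mathcal X^t\operatorname{diag}(\epsilon)\mathcal X=S$, and hence $\mathcal XS\mathcal X^t=\operatorname{diag}(\epsilon)$.

So the Codazzi tensors with eigenvalues $\mu_i=\tilde V_i/v_i$ and $p_i=U_i/v_i$ satisfy the required orthogonality relations. They define a deformation, which is nontrivial because $v,V,\tilde V$ are independent. ∎

In particular, both classes are Möbius invariant.

## 4. Proof of Theorem C

For any metric in orthogonal coordinates, the sectional curvatures of the coordinate planes are

$$K_{ij}=-e_i(\gamma_{ij})-e_j(\gamma_{ji})-\gamma_{ij}^2-\gamma_{ji}^2-\gamma_{ki}\gamma_{kj}-\gamma_{li}\gamma_{lj}.$$

Put $\Gamma_{ij}=e_i(\gamma_{ij})+\gamma_{ij}^2+\gamma_{ik}\gamma_{il}$. If the coordinates are principal, computing $K_{ij}+K_{kl}$ from (5) gives

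$$\pi_{ij}+\operatorname{tr}P=-(\Gamma_{ij}+\Gamma_{ji}+\Gamma_{kl}+\Gamma_{lk}).\tag{14}$$

This holds for every metric in the conformal class.

Consider two nontrivial deformations of $f$, each of either kind, with data $(h,\kappa)$ and $(h',\kappa')$. Work in a connected principal coordinate chart, and put $\Pi_i(\lambda)=\prod_{j\ne i}(\lambda_i-\lambda_j)$. The sum $\sum\lambda_i^m/\Pi_i(\lambda)$ equals $0$ for $m=0,1,2$ and equals $1$ for $m=3$. So (12) gives

$$h_i=\frac{\kappa\lambda_i+\theta}{\Pi_i(\lambda)},\qquad h_i'=\frac{\kappa'\lambda_i+\theta'}{\Pi_i(\lambda)}$$

for some functions $\theta,\theta'$. We claim that $\kappa'=\kappa$ and, after rescaling a bending, $h'=h$.

*Two bendings.* Here $h_i'/h_i=\theta'/\theta$. By (13), this function depends only on $x_i$, for every $i$, so it is constant. Rescaling one bending gives $h'=h$.

*At least one mate.* Say $\kappa=1$. Then $h_i'-\kappa'h_i=\phi/\Pi_i(\lambda)$, where $\phi=\theta'-\kappa'\theta$. Suppose $\phi\neq0$ on an open set. By (13), the function

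$$z_i=\frac{h_i}{h_i'-\kappa'h_i}=\frac{\lambda_i+\theta}{\phi}$$

depends only on $x_i$.

Pass to the metric $\phi^2g$. After a shift and a choice of normal, the eigenvalues of $A$ become the $z_i$. In coordinates with $v_j^2=|h_j|$, the new metric coefficients are $\phi^2|h_j|=|z_j/\Pi_j(z)|$. For the new metric and its unit frame we therefore have

$$\gamma_{ij}=\sigma_iy_{ij},\qquad \sigma_i=\tfrac12e_i(z_i),\qquad y_{ij}=\frac1{z_j-z_i},$$

and so

$$\Gamma_{ij}=e_i(\sigma_i)\,y_{ij}+\sigma_i^2\,(3y_{ij}^2+y_{ik}y_{il}).$$

Fix $i$, and let $S_1,S_2$ be the first two elementary symmetric functions of $y_{ij},y_{ik},y_{il}$. Then $y_{ik}y_{il}=y_{ij}^2-S_1y_{ij}+S_2$. Also, by (7),

$$y_{ij}-y_{ik}=-\frac{\pi_{ij}-\pi_{ik}}{\Pi_i(z)},$$

where the $\pi_{ij}$ are now formed from the $z_i$. Hence $\Gamma_{ij}$ is a quadratic polynomial in $\pi_{ij}$ whose coefficients do not depend on $j$. Its leading coefficient is $4\sigma_i^2/\Pi_i(z)^2$.

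At each point, (14) now says that a polynomial of degree at most two vanishes at the three distinct numbers $\pi_{12},\pi_{13},\pi_{14}$. Its leading coefficient must vanish:

$$\sum_i \frac{4\sigma_i^2}{\Pi_i(z)^2}=0 .$$

Thus all $\sigma_i$, and all $\Gamma_{ij}$, vanish on the open set. Then (14) gives $\pi_{12}=\pi_{13}=\pi_{14}$, a contradiction. So $\phi=0$ and $h'=\kappa'h$. Since $h'\ne0$, this proves the claim. It also shows that a mate and a nontrivial bending cannot coexist.

It remains to see that $h$ determines the deformation. Let $\mathbf 1=(1,1,1,1)$. For the form $\sum h_iX_iY_i$, the two bases $(\mathbf 1,\lambda,\mu,p)$ and $(\mathbf 1,\lambda,\mu',p')$ have the same Gram matrix $S$. Expand $\mu'$ in the first basis, and take its products with $\mathbf 1$, with $\lambda$ and with itself. Modulo $\mathbf 1$, we get $\mu'=\pm\mu$ for mates and $\mu'=\mu$ for bendings. Now apply Lemma 2 to the pair of mates, or to the difference of the bendings.

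Finally, in a conformal variation the trace-free part of $A_t$ at a given point is continuous in $t$ and takes finitely many values. It is therefore constant, and all $f_t$ are congruent. ∎

## 5. Proof of Theorem D

Suppose $f$ has a mate or a nontrivial bending. We construct a function on $M$ that has no local maximum.

In this section, number the principal directions so that $h_1,h_3>0>h_2,h_4$. By (12), the segments $[q_1,q_3]$ and $[q_2,q_4]$ have the common interior point

$$(\lambda_0,\mu_0)=\frac{h_1q_1+h_3q_3}{h_1+h_3}=\frac{h_2q_2+h_4q_4}{h_2+h_4}.$$

We may arrange that $\lambda_1>\lambda_0>\lambda_3$ and $\lambda_2>\lambda_0>\lambda_4$. The slopes of the two segments are

$$r=\frac{\mu_1-\mu_3}{\lambda_1-\lambda_3},\qquad r'=\frac{\mu_2-\mu_4}{\lambda_2-\lambda_4}.$$

The $\eta_i$ are independent, so the $q_i$ are not collinear and $r\ne r'$. By (9), $rr'=1$ for a mate and $r+r'=0$ for a bending. In both cases $dr'$ is a negative multiple of $dr$.

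The function

$$u=(r-r')^2$$

does not depend on shifts or on the signs of the normals. It is therefore smooth and defined on all of $M$. Put

$$Z_1=\gamma_{12}-\gamma_{14},\quad Z_2=\gamma_{21}-\gamma_{23},\quad Z_3=\gamma_{34}-\gamma_{32},\quad Z_4=\gamma_{43}-\gamma_{41}.$$

By (10),

$$(\lambda_2-\lambda_4)\,e_1(r')=\gamma_{12}\big[\mu_1-\mu_2-r'(\lambda_1-\lambda_2)\big]-\gamma_{14}\big[\mu_1-\mu_4-r'(\lambda_1-\lambda_4)\big].$$

Both brackets equal $(r-r')(\lambda_1-\lambda_0)$. This computation and its three analogues give

$$\begin{aligned}e_1(r')&=(r-r')\frac{\lambda_1-\lambda_0}{\lambda_2-\lambda_4}Z_1,& e_3(r')&=(r-r')\frac{\lambda_0-\lambda_3}{\lambda_2-\lambda_4}Z_3,\\ e_2(r)&=(r'-r)\frac{\lambda_2-\lambda_0}{\lambda_1-\lambda_3}Z_2,& e_4(r)&=(r'-r)\frac{\lambda_0-\lambda_4}{\lambda_1-\lambda_3}Z_4 .\end{aligned}$$

All four fractions are positive. Hence $Z_i=-a_i\,e_i(u)$ for smooth functions $a_i>0$.

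At a critical point of $u$, all the $Z_i$ vanish. We have

$$\Gamma_{12}-\Gamma_{14}=e_1(Z_1)+(\gamma_{12}+\gamma_{14}-\gamma_{13})Z_1,$$

and similarly for the other three indices. Subtract (14) for the pairing $14|23$ from (14) for $12|34$. At the critical point we obtain

$$0<(\lambda_1-\lambda_3)(\lambda_2-\lambda_4)=-\sum_ie_i(Z_i)=\sum_ia_i\operatorname{Hess}u(e_i,e_i).$$

So $u$ has no local maximum, which is impossible on a compact manifold without boundary. ∎

**Sharpness.** Let $y:S^2\to\mathbb L^4$ be the light-cone lift of the round sphere. Choose unit timelike vectors $a,b$ with $\langle a,b\rangle=-\sqrt{10}$. The functions $p=\langle y,a\rangle$ and $q=\langle y,b\rangle$ never vanish.

In $\mathbb L^5=\mathbb L^4\oplus\mathbb R\mathbf n$, the vectors $a+\sqrt2\,\mathbf n$ and $\frac12(b+\sqrt5\,\mathbf n)$ are orthonormal. Let $y^\perp$ be the component of $y$ orthogonal to both. Then

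$$F=\big(p\,e^{\mathrm it_1},\ \tfrac12q\,e^{2\mathrm it_2},\ y^\perp\big)$$

immerses $S^2\times T^2$ in the light cone of $\mathbb L^7$, with metric $|dy|^2+p^2dt_1^2+q^2dt_2^2$. For the normal obtained by rotating $\mathbf n$, the eigenvalues of $A$ are $0,0,-\sqrt2/p,-\sqrt5/q$. So all multiplicities are at most two.

Exchanging the roles of $(a,t_1)$ and $(b,t_2)$ gives a second immersion with the same metric. The two are not congruent, since only the first has period $\pi$ in $t_2$.

## 6. Proof of Theorem E, and an example

**(i)** An orthogonal coordinate system on $S^4$ satisfies $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$. So Lemma 3 applies with $X=V$.

The unit vectors $e_i=-\partial_iN/V_i$ satisfy $\partial_ie_j=\beta_{ji}e_i$. Hence $\sum v_ie_i\,dx_i$ is closed for every solution $v$ of (3). Its primitive $f$ has Gauss map $N$ and fundamental forms $\sum v_i^2dx_i^2$ and $\sum v_iV_i\,dx_i^2$. Thus it is of class $G_\kappa$ where stated.

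Conversely, given a hypersurface of class $G_\kappa$, apply a Möbius transformation that makes all principal curvatures nonzero near a given point. Its Gauss map is then a coordinate system of the required kind.

**(ii)** The precise statement is as follows. Fix $a\in\mathbb R^4$ such that the numbers $\epsilon_ia_i^2$ are distinct. Fix $v(0),V(0)$ satisfying (2), with $v_i(0)\ne0$ and the ratios $V_i(0)/v_i(0)$ distinct.

*The twelve functions $\beta_{ij}$ may be prescribed as arbitrary analytic germs along the line $\mathbb Ra$. These data determine a unique analytic germ of class $G_\kappa$, up to isometry.*

Such initial values exist for any four distinct $\lambda_i$. Indeed, take $\epsilon_iv_i^2=(\kappa\lambda_i+\theta)/\Pi_i(\lambda)$ and $V_i=\lambda_iv_i$, with $\theta$ large and a suitable numbering.

Put $\omega_{ji}=\beta_{ji}dx_i-\beta_{ij}dx_j$. The frame equations are

$$de_j=\sum_i\omega_{ji}e_i+V_j\,dx_j\,N,\qquad dN=-\sum_jV_j\,dx_j\,e_j .$$

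On $\mathbb R^{20}$, with coordinates $(x,\beta,V)$, consider the ideal generated by the forms $\Omega_{ji}$ of Lemma 3 together with

$$\vartheta_j=dV_j-\sum_i\varpi_{ji}V_i,\qquad \Theta_{ji}=d\omega_{ji}-\sum_k\omega_{jk}\wedge\omega_{ki}+V_jV_i\,dx_j\wedge dx_i .$$

The curvature of the frame equations has entries $\Theta_{ji}$ and $\vartheta_j\wedge dx_j$. Also $d\vartheta=\varpi\wedge\vartheta-\Omega V$. By the Bianchi identities, the ideal is closed under $d$.

An integral four-plane transverse to the fibres over $x$ is a choice of first derivatives subject to the following conditions. All derivatives of $V$ are prescribed, $\partial_k\beta_{ij}=\beta_{ik}\beta_{kj}$, and for each pair $i<j$ the two quantities

$$\partial_i\beta_{ij}+\partial_j\beta_{ji},\qquad \epsilon_j\partial_j\beta_{ij}+\epsilon_i\partial_i\beta_{ji}$$

are prescribed. Now also prescribe the derivatives of $\beta_{ij}$ and $\beta_{ji}$ in the direction $a$. For each pair we get four linear equations in four unknowns, with determinant $\pm(\epsilon_ia_i^2-\epsilon_ja_j^2)\ne0$. So the integral four-planes at each point form an affine space of dimension twelve, and every integral line over $a$ lies in exactly one of them.

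The polar equations of such a line are the four forms $\vartheta_j$ and, modulo $dx$, the twelve independent forms

$$a_j\,d\beta_{ij}-a_i\,d\beta_{ji},\qquad a_i\,d\beta_{ij}-\epsilon_i\epsilon_ja_j\,d\beta_{ji}\qquad(i<j).$$

The Cartan characters are therefore $(s_0,\dots,s_4)=(4,12,0,0,0)$, and the system is involutive by Cartan's test.

Solve for $V$ along the initial line. The Cartan–Kähler theorem [11] extends the resulting integral curve to a unique analytic solution $(\beta,V)$. Now integrate the frame equations, solve (3) for $v$, and integrate $df=\sum v_ie_i\,dx_i$. Condition (2) holds because products of solutions of (3) are constant. By Lemma 3, every germ of class $G_\kappa$ solves this exterior system, so all analytic germs are obtained.

**(iii)** Write $\mathbb R^{6,2}=\mathbb L^7\oplus\mathbb R\mathbf t$, with $\langle\mathbf t,\mathbf t\rangle=-1$. Lie sphere transformations act through $O(6,2)$ on the null planes $\operatorname{span}(F,\xi+\mathbf t)$. They preserve principal directions and multiplicities [12].

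In principal coordinates, a section $\sigma=aF+b(\xi+\mathbf t)$ satisfies $\langle\partial_i\sigma,\partial_i\sigma\rangle=(av_i-bV_i)^2$. So (2) with $\kappa=0$ says that

$$\sum_i\epsilon_i\langle\partial_i\sigma,\partial_i\sigma\rangle=0\quad\text{for every section }\sigma .$$

This condition is $O(6,2)$-invariant. ∎

### An explicit pair

The following pair is obtained by a Ribaucour transformation (cf. [3]) of a degenerate solution. Let

$$y=\Big(\cos\tfrac{x_1}{\sqrt2},\ \sqrt3\cosh\tfrac{x_2}{\sqrt2},\ \cos\tfrac{x_3}{\sqrt2},\ \cos\tfrac{x_4}{\sqrt2}\Big),\qquad c=(0,5,3,4).$$

In the last three summands of $\mathbb L^7=\mathbb R\oplus\mathbb L^2\oplus\mathbb C\oplus\mathbb C$, take the timelike unit vector $n_2=(\cosh x_2,\sinh x_2)$ and the vectors $n_3=e^{\mathrm ix_3}$, $n_4=e^{\mathrm ix_4}$. Define

$$G=\big((y_1+\mathrm iy_1')e^{\mathrm ix_1},\,y_2',\,-y_3',\,-y_4'\big)\in\mathbb C\times\mathbb R^3,\qquad \tilde G=y_1'\oplus\sum_{i\ge2}(\epsilon_iy_i'n_i'-y_in_i)\in\mathbb L^7,$$

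$$f=(0,5x_2,3x_3,4x_4)-\frac{4(c,y)}{(y,y)}\,G,\qquad \tilde F=5n_2+3n_3+4n_4+\frac{4(c,y)}{(y,y)}\,\tilde G .$$

Near $x=0$, the hypersurface $f$ is simple and $\tilde F$ is the light-cone lift of its mate.

To check this, let $E_1=(\mathrm ie^{\mathrm ix_1},0)$, and let $E_2,E_3,E_4$ be the standard basis of $\mathbb R^3$. Then

$$\langle G,E_i\rangle=\epsilon_iy_i',\qquad \partial_iG=\tfrac12y_iE_i,\qquad\langle G,G\rangle=\tfrac12(y,y).$$

Let $R_G$ be the reflection in $G^\perp$, and put $\rho(d)=d-2\frac{(d,y)}{(y,y)}y$. If $\partial_iz=d_iE_i$ for a constant vector $d$, these identities give

$$\partial_i\Big(z-\frac{2(d,y)}{\langle G,G\rangle}G\Big)=\rho(d)_i\,R_GE_i .$$

Taking $d=c$ gives $v=\rho(c)$. Taking $z=(e^{\mathrm ix_1},0)$ gives the normal $N=-R_Gz$ and $V=\rho(1,0,0,0)$. Since $\rho$ preserves $(\,,)$, condition (2) holds with $\kappa=1$. At $x=0$,

$$v=(7-5\sqrt3,\ 7\sqrt3-10,\ 10-5\sqrt3,\ 11-5\sqrt3),\qquad V=(0,-\sqrt3,-1,-1),$$

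and the four ratios $V_i/v_i$ are distinct.

The same identities hold for $\tilde G$, with $-\frac12$ in place of $\frac12$, for the frame $\tilde E_1=1\oplus0$, $\tilde E_i=n_i'$. So $\tilde F=R_{\tilde G}(5n_2+3n_3+4n_4)$ is null and induces the same metric as $f$. Its unit normal $R_{\tilde G}(3n_4-4n_3)/5$ gives $\tilde V=\rho(0,0,\frac45,-\frac35)$. This is independent of $v$ and $V$, so the two immersions are not congruent.

## 7. Proof of Theorems A and B

We work on the open dense set where the multiplicities of the principal curvatures, for both immersions in Theorem A, are locally constant.

The simple case is Proposition 4. If some multiplicity is at least three, then $W=0$ and $M$ is conformally flat. Conversely, a conformally flat hypersurface locally has mates and nontrivial bendings. If it is not umbilical, use intrinsic conformal transformations and Killing fields that fix a point and move the distinguished principal direction there. A piece of a hyperplane can be bent into cylinders.

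It remains to treat a two-dimensional eigenbundle $\Delta$. Shift so that $A|_\Delta=0$. For sections $T,T'$ of $\Delta$, equation (6) gives

$$A[T,T']=\psi(T)T'-\psi(T')T .$$

The two sides are orthogonal, so both vanish. Thus $\Delta$ is integrable and $\psi|_\Delta=0$. By (4), $\xi$ descends to a spacelike surface $s:L^2\to\mathbb S^6_1$ on the local leaf space, and $f$ is its envelope.

For $X\in\Delta^\perp$, equation (6) also gives $\langle AX,\nabla_TT'\rangle=-\psi(X)\langle T,T'\rangle$. So $\Delta$ is an umbilical distribution. We use the following known fact [7, Corollary 9.33]: if the eigenbundle of a principal curvature of multiplicity $n-2$ has umbilical orthogonal complement, then the hypersurface is surface-like, with that eigenbundle tangent to the space-form factor.

By Lemma 1, there are two cases for a mate.

**Case 1: $\Delta$ is also an eigenbundle of $\tilde A$.** Shift so that $\tilde A|_\Delta=0$. Write $\tilde A=AD$, where $D$ is an endomorphism of $\Delta^\perp$ extended by zero. Then

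$$\tilde AX\wedge\tilde AY=(\det D)\,AX\wedge AY.$$

Since $W\ne0$, equation (5) gives $\det D=1$, and then $\tilde P=P$. By (6),

$$\tilde\psi\wedge\tilde A=\psi\wedge A=(\psi\circ D)\wedge\tilde A .$$

As $\tilde A$ has rank two, $\tilde\psi=\psi\circ D$.

Let $\Phi:M\to O(6,1)$ carry $F,dF,\xi,\zeta$ to the corresponding objects of $\tilde F$. By (4),

$$\Phi^{-1}d\Phi=\big(d\xi\circ(D-I)\big)\wedge\xi .\tag{15}$$

This form vanishes on $\Delta$. Hence $\Phi$, and with it $D$, descends to $L$.

For an arbitrary endomorphism $D$ of $TL$, put $\Xi=(ds\circ(D-I))\wedge s$. Identifying $TL$ with its image under $ds$, we have

$$(d\Xi+\Xi\wedge\Xi)(X,Y)=\big[d^\nabla D(X,Y)+\alpha(X,DY)-\alpha(Y,DX)\big]\wedge s+(1-\det D)\,X\wedge Y .$$

So (15) is integrable exactly when (1) holds and $\det D=1$.

Conversely, given such a $D$, solve (15) and set $\tilde F=\Phi F$. Since $F$ is orthogonal to $s$ and $ds$, we get $d\tilde F=\Phi\,dF$. Thus $\tilde F$ is isometric to $F$, and $\tilde A=AD$ for the normal $\Phi\xi$. The two immersions are congruent only if $D=\pm I$. This is A(b).

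**Case 2: there is no common double eigenbundle.** Then $\Delta^\perp$ is an eigenbundle of $\tilde A$. Both $\Delta$ and $\Delta^\perp$ are umbilical, so both hypersurfaces are surface-like.

The conformal class therefore contains two product metrics for the splitting $\Delta^\perp\oplus\Delta$. In the metric coming from $f$, the second factor has constant curvature. In the metric coming from $\tilde f$, the first factor does. Two conformal product metrics for the same splitting differ by a constant factor. After scaling, $M=Q^2_k\times Q^2_c$, with $f=j\times\mathrm{id}$ and $\tilde f=\mathrm{id}\times\tilde\jmath$.

Since $W\ne0$, we have $k+c\neq0$. Since there is no common double eigenbundle, $j$ and $\tilde\jmath$ have no umbilics. Conversely, any two such products are conformal. They are not congruent, because their double eigenspaces differ. This is A(c), and Theorem A is proved.

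**Bendings with multiplicities $(2,1,1)$.** Say $\lambda_3=\lambda_4$. By (8), the only off-diagonal entry of $\dot A$ that can be nonzero is $\dot A_{12}$. The second equation in (8) gives $(\lambda_1-\lambda_2)(\dot A_{33}-\dot A_{44})=0$. So after a shift, $\dot A=AD$ with $D$ an endomorphism of $\Delta^\perp$.

The linearization of (5) gives $\operatorname{tr}D=0$ and $\dot P=0$. That of (6) gives $\dot\psi\wedge A+\psi\wedge AD=0$, and hence $\dot\psi=\psi\circ D$. The bending is therefore $\dot F=\Lambda F$, where

$$d\Lambda=(d\xi\circ D)\wedge\xi .$$

As before, $\Lambda$ and $D$ descend to $L$. The computation above, without its quadratic term, shows that $(ds\circ D)\wedge s$ is closed exactly when (1) holds and $\operatorname{tr}D=0$. Conversely, any such $D\ne0$ gives a bending with $\dot A=AD$, which is nontrivial.

**Bendings with multiplicities $(2,2)$.** Both eigenbundles are umbilical, so $f$ is surface-like over an umbilical surface. Use the product metric. By (8), after a shift we have $\dot A=B'\oplus B''$, with both blocks trace-free.

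For $X$ tangent to the first factor and $T$ tangent to the second, the linearized Codazzi equation gives

$$\nabla_TB'=-\dot\psi(T)I,\qquad \nabla_XB''=-\dot\psi(X)I .$$

Taking traces gives $\dot\psi=0$. So each block is a trace-free symmetric Codazzi tensor on its own factor. The corresponding surface of curvature spheres is umbilical and homothetic to that factor, so the block solves (1). The bending is the sum of the two resulting bendings. This proves Theorem B. ∎
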